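\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Retracting Teichm\"uller space onto its thick part\\ by averaging over pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ji and Wolpert proved that Teichm\"uller space deformation retracts onto its thick part, equivariantly for the mapping class group. We give a one-page proof from textbook hyperbolic geometry. Each pants decomposition has a natural vector field, which lengthens its curves and keeps its twist angles fixed. We average these fields over all Bers decompositions of the surface and follow the flow. No metric on Teichm\"uller space is used, and torsion needs no attention.
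\end{abstract}

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where $2g-2+n>0$. Let $\T$ be its Teichm\"uller space of marked complete hyperbolic structures of finite area. Let $\Gamma$ be the extended mapping class group. It contains the mapping class group $\Gamma_{g,n}$ with index two.

A \emph{curve} is the free homotopy class of an unoriented primitive closed geodesic, not necessarily simple. Its length is a smooth function $\ell_\sigma$ on $\T$, and $\ell_{\gamma\sigma}(\gamma X)=\ell_\sigma(X)$ for $\gamma\in\Gamma$. Put
\[
\sys X=\min_\sigma \ell_\sigma(X),\qquad \T(\eps)=\{X\in\T:\sys X\ge\eps\}.
\]

\begin{thm}[Ji--Wolpert {\cite[Theorem 1.2]{JW}}]\label{main}
For all sufficiently small $\eps>0$ there is an equivariant deformation retraction of $\T$ onto $\T(\eps)$. Precisely, there is a homotopy $H_s\colon\T\to\T$, $0\le s\le1$, such that $H_0=\mathrm{id}$, $H_1(\T)=\T(\eps)$, and every $H_s$ commutes with $\Gamma$ and fixes $\T(\eps)$ pointwise.
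\end{thm}

Ji and Wolpert state this for $\Gamma_{g,n}$, and deduce that $\T(\eps)$ is a cofinite universal space for proper actions of that group. Other cofinite models are due to Harer \cite{Ha}, Broughton \cite{Br} and Mislin \cite{Mi}.

\paragraph{Previous proofs.}
The plan of flowing along a vector field that lengthens all short geodesics goes back to Harer \cite[\S3]{Ha}. The difficulty is to construct the field, because the set of short geodesics jumps as the surface varies. Harer's field is discontinuous for this reason \cite[\S3]{JW}. Ivanov \cite{Iv} obtained a retraction that is equivariant for a torsion-free subgroup of finite index. I know of two proofs for the whole group.

\begin{itemize}
\item Ji and Wolpert \cite{JW} find local fields by solving linear systems in the Weil--Petersson gradients of the short lengths, using Wolpert's expansion of the pairings of these gradients. They then construct an open cover adapted to the stabilizers, and an invariant partition of unity, to patch the local fields together.
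\item Ji \cite{Ji} avoids this patching, which he calls complicated, in the case of closed surfaces. He stratifies the thin part by the set of systoles and takes a Weil--Petersson gradient on each stratum. The resulting field is intrinsic but discontinuous, so continuity of its flow needs a separate argument.
\end{itemize}
Thurston's construction \cite{Th}, which aims at a smaller spine, also patches local systole-increasing fields; see \cite{Ir}.

\paragraph{What is new.}
We replace these constructions by one formula:
\begin{equation}\label{V}
V=\frac{\sum_P w_P\,E_P}{\sum_P w_P},\qquad
E_P=\sum_{\alpha\in P}\frac{\partial}{\partial\ell_\alpha},\qquad
w_P=\prod_{\alpha\in P}\chi(\ell_\alpha).
\end{equation}
Here $P$ runs over all pants decompositions of $S$, the field $E_P$ is written in the Fenchel--Nielsen length--angle coordinates of $P$, and $\chi$ cuts off at the Bers constant.

The field $V$ is smooth, and it is invariant because a mapping class only permutes the terms. The proof therefore needs no Weil--Petersson geometry, linear systems, adapted covers or stratification. It does not mention stabilizers or use proper discontinuity.

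Fenchel--Nielsen coordinates have been used for related deformations before. Bestvina, Bux and Margalit \cite{BBM} use them to define vector fields on open sets indexed by pants decompositions, in proving that certain subsets of $\T$ are contractible. Leuzinger \cite{Le} uses the length directions to study the thin part modulo torsion-free subgroups. The point here is that $E_P$ and $w_P$ are both natural in $P$, which makes equivariance automatic.

Section~\ref{facts} lists the classical facts we use, and Section~\ref{proof} is the whole proof of Theorem~\ref{main}. Section~\ref{more} contains two complements: a change of weights gives every $\eps<2\arsinh1$, and we deduce the statement about universal spaces.

\section{Classical facts}\label{facts}

A \emph{pants decomposition} is a maximal set of pairwise disjoint simple curves. We use the following facts; see \cite{Ab}, \cite[Chapters 3--6]{Bu} and \cite[Chapters 10 and 12]{FM}.

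\begin{description}
\item[(A) Fenchel--Nielsen coordinates.] For each pants decomposition $P$, the lengths and twist angles give a diffeomorphism
\[
(\ell_\alpha,\theta^P_\alpha)_{\alpha\in P}\colon\ \T\longrightarrow(0,\infty)^P\times\R^P .
\]
Recall what the angle measures. The seams of a hyperbolic pair of pants, with or without cusps, meet each boundary geodesic in two antipodal points. So each $\alpha\in P$ carries two antipodal pairs, one from each side. Modulo $\pi$, the angle $\theta^P_\alpha$ is $2\pi/\ell_\alpha$ times the signed distance along $\alpha$ between these pairs. The sign is fixed by the orientation of $S$.

\item[(B) Local finiteness.] For $K\subset\T$ compact and $L>0$, only finitely many curves have length at most $L$ somewhere on $K$. In particular, $\sys$ is positive and continuous.

\item[(C) Collar inequality.] If closed geodesics $\sigma$ and $\tau$, possibly equal, cross transversally, then $\sinh(\ell_\sigma/2)\sinh(\ell_\tau/2)\ge1$. For this form see \cite[\S11.6]{Bea}.

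\item[(D) Bers constant.] There is $B=B(g,n)\ge2$ such that every $X\in\T$ has a pants decomposition whose curves all have length less than $B$.

\item[(E) Mumford compactness.] For each $\delta>0$ there is a compact set $K$ with $\T(\delta)=\Gamma K$ \cite{Mu,Ber}.
\end{description}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\chi\colon\R\to[0,\infty)$ be a smooth function that is positive exactly on $(-\infty,B)$. Let $\eps>0$ satisfy $\sinh(\eps/2)\sinh(B/2)\le1$. Since $B\ge 2$, we have $\eps<B$.

Define $V$ by \eqref{V}. The sums are locally finite by (B), and the denominator is positive by (D). So $V$ is a smooth vector field on $\T$.

\paragraph{Step 1: $V$ is $\Gamma$-invariant.}
Let $\gamma\in\Gamma$. The change of marking is an isometry from $X$ to $\gamma X$. It takes the geodesics of $P$ to those of $\gamma P$, and seams to seams. By (A),
\[
\theta^{\gamma P}_{\gamma\alpha}(\gamma X)\equiv\pm\,\theta^P_\alpha(X)\pmod\pi,
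\]
where the sign records whether $\gamma$ preserves orientation. The difference of the two sides is a continuous map $\T\to\pi\Z$, so it is constant. In the coordinates of $P$ and $\gamma P$, the map $\gamma$ therefore reads $(\ell,\theta)\mapsto(\ell,\pm\theta+\text{const})$. Hence $\gamma_*E_P=E_{\gamma P}$. Also $w_{\gamma P}(\gamma X)=w_P(X)$. So $\gamma$ permutes the terms of both sums in \eqref{V}.

\paragraph{Step 2: $V\ell_\sigma=1$ wherever $\ell_\sigma<\eps$.}
Suppose that $\ell_\sigma(X)<\eps$ and $w_P(X)>0$. Every curve of $P$ is then shorter than $B$ on $X$. By (C), $\sigma$ crosses neither itself nor any curve of $P$. As $P$ is maximal, $\sigma\in P$, and so $E_P\ell_\sigma=1$. Thus $(V\ell_\sigma)(X)$ is a weighted average of $1$'s.

\paragraph{Step 3: the flow.}
Let $\varphi_t$ be the local flow of $V$. It commutes with $\Gamma$ by Step 1. By Step 2, along a trajectory a length below $\eps$ grows at unit speed until it reaches $\eps$, and a length that is at least $\eps$ cannot later fall below $\eps$. Taking the minimum over all curves gives
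\begin{equation}\label{sys}
\min\{\sys\varphi_t(X),\,\eps\}=\min\{\sys X+t,\,\eps\}
\end{equation}
for all $t\ge0$ for which $\varphi_t(X)$ is defined.

In particular, the forward trajectory of $X$ stays in $\T(\delta)$, where $\delta=\min\{\sys X,\eps\}$. By (E), $\T(\delta)=\Gamma K$ with $K$ compact. The flow exists for a uniform positive time from all points of $K$, and hence, by invariance, from all points of $\T(\delta)$. So $\varphi_t(X)$ is defined for every $t\ge0$. Set
\[
H_s(X)=\varphi_{s\,\max\{\eps-\sys X,\;0\}}(X),\qquad 0\le s\le1 .
\]
This is continuous in $(s,X)$ and commutes with $\Gamma$. It equals $X$ if $s=0$ or $X\in\T(\eps)$. Finally, $H_1(X)\in\T(\eps)$ by \eqref{sys}. \qed

\medskip
\noindent\emph{Remark.} It matters that twists are measured by angle. If they are measured by arclength, a Dehn twist acts by $(\ell,\tau)\mapsto(\ell,\tau+\ell)$, which does not preserve $\partial/\partial\ell$.

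\section{Complements}\label{more}

\subsection{A range of $\eps$ independent of the surface}

Ji \cite{Ji} allows, for closed surfaces, any $\eps$ below the collar constant. Changing the weights gives this range for all $(g,n)$, without using (D).

\begin{prop}\label{uniform}
The conclusion of Theorem~\ref{main} holds whenever $0<\eps<2\arsinh1$.
\end{prop}

\begin{proof}
In \eqref{V}, use instead the weights
\[
w_P=\max\{2u_P-m,\,0\},\quad\text{where}\quad
u_P=\min\Big\{\min_{\alpha\in P}\frac1{\ell_\alpha},\ \min_{\sigma\notin P}(\ell_\sigma-\eps)\Big\},\quad m=\sup_P u_P .
\]
By (B), each $u_P$ is locally the minimum of finitely many smooth functions.

Fix $X$. By (C), the curves of length at most $\eps$ on $X$ are simple and disjoint. So they lie in a pants decomposition $Q$, and $u_Q(X)>0$. Choose $c>0$ and a compact neighbourhood $K$ of $X$ on which $u_Q>2c$. If $u_P>c$ at some point of $K$, then all curves of $P$ are shorter than $1/c$ there. By (B), this happens for only finitely many $P$. On $K$, the function $m$ is the maximum of these finitely many $u_P$, and all other weights vanish.

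The weights are therefore locally finite and locally Lipschitz, with sum at least $m>0$. So $V$ is locally Lipschitz and has a unique continuous local flow. Step 1 holds because $w_{\gamma P}(\gamma X)=w_P(X)$. Step 2 holds because $w_P(X)>0$ implies $u_P(X)>0$, which forces $P$ to contain every curve shorter than $\eps$ on $X$. Step 3 is unchanged.
\end{proof}

No larger constant works for all surfaces. On the once-punctured torus, an element of order four in $\Gamma_{1,1}$ fixes only the square torus, whose systole is $2\arsinh1$. Every equivariant retract must contain that point.

\subsection{The cofinite universal space}

For completeness we include the standard deduction of \cite[Theorem 1.3]{JW}. As in \cite{JW}, it uses Nielsen realization and equivariant triangulation. Write $G=\Gamma_{g,n}$.

\begin{cor}
For $0<\eps<2\arsinh1$, the space $\T(\eps)$ is a proper $G$-CW-complex with finitely many orbits of cells, and $\T(\eps)^F$ is nonempty and contractible for every finite subgroup $F\subset G$. That is, $\T(\eps)$ is a cofinite universal space for proper actions of $G$.
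\end{cor}

\begin{proof}
\emph{Fixed sets.} The action of $G$ on $\T$ is properly discontinuous \cite[Chapter 12]{FM}, and every finite subgroup $F$ fixes some point $X_0$ \cite{Ke}. Each $X$ is joined to $X_0$ by a unique Teichm\"uller geodesic, which depends continuously on $X$ \cite[Chapter 11]{FM}. If $F$ fixes $X$, it fixes this geodesic pointwise. So $\T^F$ is contractible. The equivariant homotopy $H$ restricts to a deformation retraction of $\T^F$ onto $\T(\eps)^F$, which is thus nonempty and contractible.

\emph{Rounding the corners.} Choose $\eps<\delta<\delta'<2\arsinh1$. Let $V$ and $\varphi_t$ be the field and flow of Proposition~\ref{uniform} for $\delta'$. Take a smooth function $\psi$ on $(0,\infty)$ with $\psi'<0$ on $(0,\delta)$, $\psi=0$ on $[\delta,\infty)$ and $\psi(\eps)=1$. Then $f=\sum_\sigma\psi(\ell_\sigma)$ is smooth and invariant, and $Vf<0$ wherever $f>0$. So $M=\{f\le1\}$ is an invariant smooth manifold with boundary, and $\T(\delta)\subset M\subset\T(\eps)$.

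By \eqref{sys}, the systole changes at unit speed along the flow while it is below $\delta'$. By the compactness argument of Step 3, a trajectory can be continued backwards as long as it lies in $\T(\eps)$. Hence $(Y,t)\mapsto\varphi_t(Y)$ is a homeomorphism
\[
\{\sys=\eps\}\times[0,\delta-\eps]\longrightarrow\{\eps\le\sys\le\delta\}.
\]
On the segment starting at $Y$, the function $f$ decreases strictly from a value at least $1$ to $0$. It equals $1$ at a unique time $h(Y)<\delta-\eps$, which is continuous and invariant in $Y$. Map each $[0,\delta-\eps]$ onto $[h(Y),\delta-\eps]$ by the increasing affine map, and fix $\T(\delta)$. This gives an equivariant homeomorphism $\T(\eps)\to M$.

\emph{Cells.} Let $N\subset G$ be a torsion-free normal subgroup of finite index \cite{Iv}. By (E), $N\backslash M$ is a compact smooth manifold with boundary, and the finite group $G/N$ acts smoothly on it. Such a manifold has a finite equivariant CW structure \cite{Il}. This lifts to a $G$-CW structure on $M$ with finitely many orbits of cells.
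\end{proof}

\end{document}
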